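\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Ric}{Ric}

\title[Uniform convergence of Tsuji's iteration]{A short proof of the uniform convergence of Tsuji's iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dang and T\^o that Tsuji's iteration converges uniformly on K\"ahler manifolds with bounded geometry, at the rate $\frac{\log k}{k}$ in general and $\frac1k$ in the K\"ahler--Einstein case. We write the Bergman function in terms of the projection of one explicit compactly supported section. Its upper and lower bounds then follow together from Pythagoras' theorem and the $L^2$ estimate for $\dbar$. The original statement needs two corrections: the charts must be injective, and the iteration must not degenerate in its first steps. We prove that both conditions are necessary, so the argument covers every case in which the conclusion holds.
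\end{abstract}

\maketitle

\section{Introduction}

By the work of Aubin \cite{Aub} and Yau \cite{Yau}, a compact complex manifold with ample canonical bundle carries a K\"ahler--Einstein metric of negative curvature. Tsuji \cite{Ts10} recovered this metric as the limit of a sequence of Bergman kernels, each defined by means of the previous one. Song and Weinkove \cite{SW} proved that the convergence is uniform, and Berndtsson \cite{Be09} derived it from the monotonicity of Bergman kernels and their asymptotics.

In the non-compact case, where the existence theory goes back to Cheng and Yau \cite{CY}, the iteration was studied on domains by Tsuji \cite{Ts13} and Yoo \cite{Yoo}. Dang and T\^o \cite{DT} treated manifolds with bounded geometry and general complex Monge--Amp\`ere equations. Our purpose is to simplify the proof of their main theorem and to determine exactly when it holds.

\medskip
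The setting is as follows. Let $X$ be a connected complex manifold of dimension $n$, let $(L,e^{-\phi_L})$ be a positively curved line bundle on $X$, and let $\Omega$ be a smooth volume form. We assume throughout that $\phi_\infty$ is a smooth metric on $L$ with
\begin{equation}\label{eq:MA}
\omega:=dd^c\phi_\infty>0,\qquad \omega^n=e^{\phi_\infty-\phi_L}\Omega .
\end{equation}
For a possibly singular metric $\phi$ on $L$, put $\mu_\phi=e^{\phi-\phi_L}\Omega/n!$ and
\[
\K_{k\phi,\mu_\phi}(x)=\sup\Big\{|s(x)|^2 : s\in H^0(X,L^k),\ \int_X|s|^2e^{-k\phi}\,d\mu_\phi\le 1\Big\}.
\]
\emph{Tsuji's iteration} is the recursion
\begin{equation}\label{eq:iter}
\phi_{k+1}=\frac1k\log\frac{\K_{k\phi_k,\mu_{\phi_k}}}{d_k},\qquad d_k=\Big(\frac{k}{2\pi}\Big)^n .
\end{equation}
It may be started at any index. Following \cite{WY}, we speak of \emph{bounded geometry} when the uniform charts are injective, and of \emph{quasi-bounded geometry} when they are only local biholomorphisms (Definition~\ref{def:bg}).

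\begin{theorem}\label{thm:main}
Assume that $(X,\omega)$ has bounded geometry of order $\ell\ge3$. There are an integer $k_0\ge1$ and a constant $C$ such that, if $m\ge k_0$ and $M:=\sup_X|\phi_m-\phi_\infty|$ is finite, then
\[
\sup_X|\phi_{k+1}-\phi_\infty|\le\frac{(m-1)M+C(1+\log k)}{k}\qquad\text{for all }k\ge m .
\]
If the first iterate $\phi_2$, which does not depend on $\phi_1$, is at bounded distance from $\phi_\infty$, then one can take $k_0=1$.
\end{theorem}

A change of normalization improves the rate for K\"ahler--Einstein metrics, as in \cite[Theorem 1.3]{DT}.

\begin{theorem}\label{thm:KE}
Assume moreover that $\ell\ge5$ and that the scalar curvature $S$ of $\omega$ is constant; for instance $S=-n$ when $\Ric(\omega)=-\omega$. Replace $d_k$ in \eqref{eq:iter} by $d_k\max\{\frac12,1+\frac{S}{2k}\}$. Then Theorem~\ref{thm:main} holds with $C$ in place of $C(1+\log k)$.
\end{theorem}

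Theorem 1.1 of \cite{DT} asserts the rate $\frac{\log k}{k}$ under quasi-bounded geometry of order $\ell\ge5$ (called bounded geometry there), with the iteration always started at $k=1$. Read literally, this is false. For the cusp metric on a punctured curve the iteration converges to a different metric (Example~\ref{ex:cusp}). Even on a compact curve, a base point of $L$ can persist through all the iterates (Example~\ref{ex:base}). The next result shows that Theorem~\ref{thm:main} loses nothing: under the hypotheses of \cite{DT}, it applies whenever the iteration converges uniformly to $\phi_\infty$ at all.

\begin{theorem}\label{thm:sharp}
Assume that $(X,\omega)$ has quasi-bounded geometry of order $\ell\ge3$, and let $(\phi_k)$ satisfy \eqref{eq:iter}. The following are equivalent:
\begin{itemize}
\item[(i)] $\sup_X|\phi_k-\phi_\infty|\to0$;
\item[(ii)] $\sup_X|\phi_k-\phi_\infty|=O(\frac{\log k}{k})$ as $k\to\infty$;
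\item[(iii)] $(X,\omega)$ has bounded geometry of order $\ell$, and $\phi_m-\phi_\infty$ is bounded for some $m\ge k_0$.
\end{itemize}
\end{theorem}

The passage from Bergman kernel asymptotics to convergence takes a few lines, and we keep it as in \cite{SW,Be09,DT}. The work lies in the asymptotics, and this is the part we simplify. In \cite{DT} the lower bound comes from Tian's peak sections \cite{Tian}, built with a singular weight and a shrinking cut-off. The upper bound is a separate argument, taken from Charles \cite{Ch}. Both use normal coordinates and Laplace's method.

Here we write down a smooth compactly supported section $\sigma$ of $L^k$ whose scalar product with any holomorphic section $s$ is \emph{exactly} a known constant times $s(x)$. Up to a known factor, the Bergman function at $x$ is then
\[
\|\sigma\|^2-\operatorname{dist}\big(\sigma,\ \text{holomorphic sections}\big)^2 .
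\]
The first term is a Gaussian integral, and the $L^2$ estimate shows that the second is $O(1/k)$. No holomorphic section has to be constructed with a prescribed value, and no solution of a $\dbar$-equation has to be estimated at the point $x$. For Theorem~\ref{thm:main}, a linear change of coordinates and Taylor's formula are enough.

Representing a Bergman kernel as the projection of a radial bump function is Kerzman's idea \cite{Ker}. Delin \cite{Del} and Dall'Ara \cite{Dal} used it with weights to obtain off-diagonal decay. The point here is that a Gaussian bump is accurate enough to give the diagonal from both sides. The closest elementary proofs of the diagonal asymptotics are those of Berndtsson \cite{Be03} and Charles \cite{Ch}, and our upper bound is a variant of their mean value argument. Berman, Berndtsson and Sj\"ostrand \cite{BBS} make the opposite choice to ours: their local kernels are holomorphic but reproduce only approximately. The expansion itself is well known \cite{Tian,Lu,MM}; we do not assume it.

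\subsection*{Organization of the paper}
Section~\ref{sec:background} fixes the local charts and recalls the $L^2$ estimate. Theorems~\ref{thm:main} and \ref{thm:KE} are proved in Section~\ref{sec:conv}. Section~\ref{sec:nec}, which is not needed for those proofs, contains the two examples and the proof of Theorem~\ref{thm:sharp}.

\section{Notation and background}\label{sec:background}

\subsection{General notation}
A metric $e^{-\phi}$ on $L$ is identified with its weight $\phi$, and sections are identified with functions once a frame is chosen. We set $dd^c=i\partial\dbar$, which is the convention that matches $d_k=(k/2\pi)^n$. (With $dd^c=\frac i2\partial\dbar$ one has to take $d_k=(k/\pi)^n$.) Locally,
\[
\omega=i\sum g_{j\bar l}\,dz_j\wedge d\bar z_l,\qquad \omega^n/n!=2^n\det(g_{j\bar l})\,dV,\qquad \Ric(\omega)=-dd^c\log\det(g_{j\bar l}),
\]
where $dV$ is Lebesgue measure, and $S=\operatorname{tr}_\omega\Ric(\omega)$. We write $\B_r=\{z\in\C^n:|z|<r\}$ and $\Delta=\sum\partial_j\partial_{\bar j}$. Unless stated otherwise, constants $C$ and $O(\cdot)$ terms are independent of $k$ and of the point $x\in X$.

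We use the $L^2$ estimate in the following form. It is \cite[Th\'eor\`eme 4.1]{Dem}, applied to $(n,1)$-forms with values in $E\otimes K_X^{-1}$.

\begin{theorem}\label{thm:L2}
Let $(X,\omega)$ be a complete K\"ahler manifold and $(E,e^{-\phi})$ a holomorphic line bundle with a smooth metric such that $dd^c\phi+\Ric(\omega)\ge\lambda\omega$, where $\lambda>0$. For every smooth compactly supported section $\sigma$ of $E$, there is an $L^2$ section $u$ with $\dbar u=\dbar\sigma$ and $\|u\|^2\le\lambda^{-1}\|\dbar\sigma\|^2$.
\end{theorem}

\subsection{Bounded geometry}

\begin{definition}\label{def:bg}
The manifold $(X,\omega)$ has \emph{quasi-bounded geometry of order $\ell$} if there are $r,c>0$ with the following property. For each $x\in X$ there is a locally biholomorphic map $\psi:\B_r\to X$ with $\psi(0)=x$ such that the coefficients of $\psi^*\omega$ satisfy $c^{-1}I\le(g_{j\bar l})\le cI$ and $\|g_{j\bar l}\|_{C^\ell(\B_r)}\le c$. It has \emph{bounded geometry of order $\ell$} if this can be achieved with injective maps $\psi$.
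\end{definition}

In both cases $\omega$ is complete, since paths from $x$ shorter than a fixed length lift to $\overline{\B}_{r/2}$. As $\ell\ge2$ in this paper, the curvature is also bounded. We fix $\kappa>0$ with $\Ric(\omega)\ge-\kappa\omega$.

\begin{lemma}\label{lem:chart}
Assume quasi-bounded geometry of order $\ell\ge3$. After composing each $\psi$ with a linear map and decreasing $r$ uniformly, there is a holomorphic frame of $\psi^*L$ on $\B_r$ in which $\phi_\infty$ has weight $\varphi=|z|^2+a$, where
\begin{equation}\label{eq:chart}
a=O(|z|^3),\qquad \|a\|_{C^{\ell+1}(\B_r)}\le C,\qquad |a|\le\tfrac12|z|^2,\qquad \tfrac12I\le(\varphi_{j\bar l})\le2I .
\end{equation}
\end{lemma}

\begin{proof}
This is the local $dd^c$-lemma with bounds. The Poincar\'e lemma gives a uniformly bounded real $1$-form $\theta$ on $\B_r$ with $d\theta=\psi^*\omega$. Then $\dbar\theta^{0,1}=0$, so we can solve $\dbar v=\theta^{0,1}$ on the ball with $\|v\|_{L^2}\le C$ \cite[Theorem 2.2.3]{Hor}. The function $\varphi=2\operatorname{Im}v$ satisfies $dd^c\varphi=\psi^*\omega$. In particular $\Delta\varphi=\sum g_{j\bar j}$, and the interior estimates for the Laplacian bound $\varphi$ in $C^{\ell+1}(\B_{r/2})$.

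The bundle $\psi^*L$ is trivial, and the weight of $\phi_\infty$ in any frame differs from $\varphi$ by a pluriharmonic function. Hence $\varphi$ is the weight in a suitable frame. A linear change of variables gives $(\varphi_{j\bar l}(0))=I$. Multiplying the frame by $e^Q$, for a holomorphic polynomial $Q$ of degree at most $2$, subtracts $2\operatorname{Re}Q$ from $\varphi$. We choose $Q$ so that $\varphi=|z|^2+O(|z|^3)$. The last two conditions in \eqref{eq:chart} follow on decreasing $r$.
\end{proof}

\section{Uniform convergence of Tsuji's iteration}\label{sec:conv}

\subsection{Asymptotics of Bergman kernels}
Give the sections of $L^k$ the norm
\[
\|s\|^2=d_k\int_X|s|^2e^{-k\phi_\infty}\frac{\omega^n}{n!},
\]
and use the same measure for $L^k$-valued forms. Let $H_k$ be the closed subspace of holomorphic $L^2$ sections, and let
\[
\rho_k(x)=\sup\big\{|s(x)|^2e^{-k\phi_\infty(x)}:s\in H_k,\ \|s\|\le1\big\}
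\]
be the Bergman function for this norm.

\begin{theorem}\label{thm:Bergman}
If $(X,\omega)$ has bounded geometry of order $\ell\ge3$, then for all $k\ge1$
\begin{equation}\label{eq:first}
\sup_X|\rho_k-1|\le C/k .
\end{equation}
If $\ell\ge5$, then
\begin{equation}\label{eq:second}
\sup_X\Big|\rho_k-1-\frac{S}{2k}\Big|\le C/k^2 .
\end{equation}
\end{theorem}

Fix $x\in X$ and an injective chart at $x$ as in Lemma~\ref{lem:chart}. Put
\[
b=\log\det(\varphi_{j\bar l}),\qquad F=ka-b,\qquad d\gamma_k=(k/\pi)^ne^{-k|z|^2}dV .
\]
Then $b(0)=0$, the function $b$ is uniformly bounded in $C^2$, and $\gamma_k$ is a probability measure on $\C^n$. On the chart,
\begin{equation}\label{eq:measure}
d_k\,e^{-k\varphi}\,\omega^n/n!=e^{-F}d\gamma_k .
\end{equation}
Fix a smooth radial function $0\le\chi\le1$ with compact support in $\B_r$, equal to $1$ on $\B_{r/2}$, and set $c_k=\int\chi\,d\gamma_k$. In the given frame, define
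\[
\sigma=\chi e^{F}.
\]
Because the chart is injective, $\sigma$ extends by zero to a smooth section of $L^k$ on $X$.

\begin{lemma}\label{lem:key}
We have $c_k^2\rho_k(x)\le\|\sigma\|^2$ for all $k\ge1$, and
\[
\|\sigma\|^2-\frac2k\|\dbar\sigma\|^2\le c_k^2\rho_k(x)\le\|\sigma\|^2\qquad\text{for }k\ge2\kappa .
\]
\end{lemma}

\begin{proof}
For $s\in H_k$, the identity \eqref{eq:measure} and the mean value property give
\[
\langle s,\sigma\rangle=\int s\,\chi\,d\gamma_k=c_k\,s(0).
\]
Let $P$ be the orthogonal projection onto $H_k$. Taking the supremum over $\|s\|\le1$ and using $\varphi(0)=0$, we get
\[
c_k^2\rho_k(x)=\|P\sigma\|^2=\|\sigma\|^2-\|\sigma-P\sigma\|^2 .
\]
If $k\ge2\kappa$, Theorem~\ref{thm:L2} applies to $L^k$ with $\lambda=k/2$. The resulting section $u$ has $\sigma-u\in H_k$, so $\|\sigma-P\sigma\|^2\le\|u\|^2\le\frac2k\|\dbar\sigma\|^2$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:first}]
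By \eqref{eq:measure} and \eqref{eq:chart},
\[
\|\sigma\|^2=\int\chi^2e^F d\gamma_k,\qquad
\|\dbar\sigma\|^2\le C\int_{\B_r}|\dbar\chi+\chi\,\dbar F|^2e^F d\gamma_k .
\]
Since $|F|\le\frac k2|z|^2+C$, the substitution $z=w/\sqrt k$ gives, for each $p\ge0$,
\begin{equation}\label{eq:moment}
\int_{\B_r}|z|^pe^{|F|}d\gamma_k\le C_p\,k^{-p/2}.
\end{equation}
The functions $1-\chi$, $1-\chi^2$ and $|\dbar\chi|^2$ are $O(|z|^4)$ on $\C^n$. Hence $c_k$ and $\int\chi^2d\gamma_k$ are $1+O(k^{-2})$. Also $c_k\ge\gamma_1(\B_{r/2})>0$.

Lemma~\ref{lem:key} and \eqref{eq:moment} now give $0\le\rho_k\le C$ for all $k$, so we may assume $k\ge2\kappa$. Using $|e^F-1-F|\le F^2e^{|F|}$ in Lemma~\ref{lem:key}, we obtain
\begin{equation}\label{eq:expand}
\begin{gathered}
\rho_k(x)=1+\int\chi^2F\,d\gamma_k+O(k^{-2}+R_k),\\
R_k:=\int_{\B_r}\Big(F^2+\frac1k|\dbar F|^2\Big)e^{|F|}d\gamma_k .
\end{gathered}
\end{equation}
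Let $F_{\rm ev}(z)=\frac12(F(z)+F(-z))$. Taylor's formula for $a\in C^4$ and $b\in C^2$ gives
\[
|F|\le C(k|z|^3+|z|),\qquad|\dbar F|\le C(k|z|^2+1),\qquad|F_{\rm ev}|\le C(k|z|^4+|z|^2).
\]
By \eqref{eq:moment}, both $R_k$ and $\int\chi^2F\,d\gamma_k=\int\chi^2F_{\rm ev}\,d\gamma_k$ are $O(1/k)$.
\end{proof}

The refinement \eqref{eq:second} is needed only for Theorem~\ref{thm:KE}. It comes from the same formula \eqref{eq:expand}, after completing a square.

\begin{proof}[Proof of \eqref{eq:second}]
Change the frame as in Lemma~\ref{lem:chart} to remove the terms of bidegree $(3,0)$ and $(0,3)$ from the Taylor expansion of $a$. Its cubic part is then $2\operatorname{Re}\sum\bar z_jq_j(z)$, where the $q_j$ are holomorphic quadratic forms with uniformly bounded coefficients. Thus $\varphi=|z+q(z)|^2+O(|z|^4)$. On a ball of uniform radius we may take $z+q(z)$ as the new coordinate, and so assume that \eqref{eq:chart} holds with $a=O(|z|^4)$.

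Let $a_4$ be the quartic Taylor term of $a$. Now $a$ is bounded in $C^6$ and $b=\Delta a+O(|z|^4)$. Therefore
\[
\begin{gathered}
|F|\le C(k|z|^4+|z|^2),\qquad|\dbar F|\le C(k|z|^3+|z|),\\
F_{\rm ev}=ka_4-\Delta a_4+O(k|z|^6+|z|^4).
\end{gathered}
\]
Hence $R_k=O(k^{-2})$, and \eqref{eq:expand} becomes
\[
\rho_k(x)=1+\int_{\C^n}(ka_4-\Delta a_4)\,d\gamma_k+O(k^{-2}).
\]
For a homogeneous polynomial $f$ of degree $2j$, integration by parts and Euler's identity give $\int\Delta f\,d\gamma_k=jk\int f\,d\gamma_k$. The last integral is therefore
\[
-\frac12\int\Delta a_4\,d\gamma_k=-\frac{\Delta^2a_4}{2k}=-\frac{\Delta b(0)}{2k}=\frac{S(x)}{2k}.\qedhere
\]
\end{proof}

\subsection{Convergence of Tsuji's iteration}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:KE}]
By \eqref{eq:first}, there is a least integer $k_0\ge1$ such that $\inf_X\rho_k>0$ for all $k\ge k_0$. Moreover $\sup_X|\log\rho_k|\le C/k$ for these $k$.

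Put $u_k=(k-1)(\phi_k-\phi_\infty)$. Equation \eqref{eq:MA} gives
\[
e^{-k\phi_k}\mu_{\phi_k}=e^{-u_k}\,e^{-k\phi_\infty}\omega^n/n! .
\]
If $u_k$ is bounded, comparing the two norms in the definition of the Bergman kernel yields
\[
\inf_Xu_k+\log\rho_k\ \le\ u_{k+1}\ \le\ \sup_Xu_k+\log\rho_k .
\]
By induction, for $k\ge m\ge k_0$,
\begin{equation}\label{eq:sum}
k\sup_X|\phi_{k+1}-\phi_\infty|\le(m-1)M+\sum_{j=m}^k\sup_X|\log\rho_j| .
\end{equation}
The sum is at most $C(1+\log k)$, which is the estimate of Theorem~\ref{thm:main}. With the normalization of Theorem~\ref{thm:KE}, the function $\rho_j$ in \eqref{eq:sum} is divided by $\max\{\frac12,1+\frac S{2j}\}$. By \eqref{eq:second} the terms are then $O(j^{-2})$, and the sum is bounded.

It remains to justify the statement about $k_0=1$. Since $u_1=0$, the difference $\phi_2-\phi_\infty$ is $\log\rho_1$, up to a constant in the case of Theorem~\ref{thm:KE}. Suppose it is bounded. If $s\in H_1$ and $\|s\|\le1$, then $|s|^2e^{-\phi_\infty}\le\rho_1\le C$, so $\|s^k\|^2\le k^nC^{k-1}$. Thus $\rho_k\ge k^{-n}C^{1-k}\rho_1^k$ for all $k$, and $k_0=1$.
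\end{proof}

\section{Necessity of the hypotheses}\label{sec:nec}

\subsection{Two examples}
Both examples satisfy all the hypotheses of \cite[Theorem 1.1]{DT}, with $\phi_1=\phi_L=\phi_\infty$ and $\Omega=\omega$.

\begin{example}\label{ex:cusp}
Let $\overline X$ be a compact curve of genus at least $2$, let $X=\overline X\setminus\{p\}$, and let $L=K_X$. Take for $\omega=dd^c\phi_\infty=e^{\phi_\infty}\,i\,dz\wedge d\bar z$ the complete hyperbolic metric. The universal covering maps from the disc show that it has quasi-bounded geometry of every order. The norm used at step $k$ is
\[
\int_X|s|^2e^{-(k-1)\phi_k}\,i\,dz\wedge d\bar z .
\]
Suppose that $k=1$, or that $\phi_k$ extends to a smooth metric on $K_{\overline X}$. Square integrable holomorphic functions extend across a puncture, so the sections of finite norm are exactly those of $H^0(\overline X,K_{\overline X}^k)$. They have no common zero, so $\phi_{k+1}$ extends smoothly too.

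From $k=2$ on, the iteration on $X$ thus coincides with the iteration on $\overline X$. By Theorem~\ref{thm:main} it converges to the weight of the hyperbolic metric of $\overline X$. In a coordinate centered at $p$, this weight and each $\phi_k$ with $k\ge2$ are bounded, while $\phi_\infty\to+\infty$. So $\sup_X|\phi_k-\phi_\infty|=\infty$ for all $k\ge2$, and even pointwise convergence to $\phi_\infty$ fails.
\end{example}

The proof in \cite{DT} does not cover this example because the radius of the injective chart in \cite[Lemma 2.2]{DT} depends on the point. That Bergman kernel asymptotics are not uniform near a cusp is known from \cite{AMM}.

\begin{example}\label{ex:base}
Let $X$ be an elliptic curve and $L=\mathcal O(p)$, with any smooth positively curved metric $\phi_\infty$. Then $H^0(X,L)=\C t$, where $t$ vanishes simply at $p$, so $\phi_2=\log|t|^2+\text{const}$. If $\phi_k$ has this form, a section of $L^k$ has finite norm exactly when it lies in $t^{k-1}H^0(X,L)=\C t^k$. Hence $\phi_k=\log|t|^2+\text{const}$ for every $k\ge2$, and $\phi_k-\phi_\infty$ is unbounded.
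\end{example}

\subsection{Uniform convergence forces bounded geometry}
We use the following consequence of the injectivity radius estimate of Cheeger, Gromov and Taylor \cite[\S4]{CGT}. If a complete Riemannian manifold has bounded sectional curvature, and all its balls of some fixed radius have volume at least a fixed positive number, then its injectivity radius is positive.

\begin{proposition}\label{prop:nec}
Assume that $(X,\omega)$ has quasi-bounded geometry of order $\ell\ge3$. There is $\varepsilon>0$ with the following property. If, for some $k\ge1$, there are at most countably many sections $s_j\in H^0(X,L^k)$ with
\[
\Big|\frac1k\log\sum_j|s_j|^2-\phi_\infty\Big|\le\varepsilon\quad\text{on }X,
\]
then $(X,\omega)$ has bounded geometry of order $\ell$.
\end{proposition}

\begin{proof}
Use the maps $\psi$ and the frames of Lemma~\ref{lem:chart}, and take $\varepsilon=r^2/40$. In this proof constants may depend on $k$, but not on $x$. The sections define a holomorphic map $f=(\psi^*s_j)$ from $\B_r$ to the Hilbert space of square summable sequences, with $C^{-1}\le|f|\le C$.

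\smallskip
\textbf{Step 1.} We show that $\psi$ is injective on some ball of uniform radius. The function
\[
\tfrac1k\log|f|^2-\varphi+\tfrac14|z|^2
\]
is at most $\varepsilon$ at $0$, and at least $r^2/16-\varepsilon>\varepsilon$ on $\partial\B_{r/2}$. It therefore has a local minimum at some $p\in\B_{r/2}$. By \eqref{eq:chart}, the complex Hessian of $\log|f|^2$ at $p$ is at least $\frac14I$.

Put $e=f(p)/|f(p)|$ and $G=f/\langle f,e\rangle$. By Cauchy's estimates, $G$ is holomorphic and uniformly bounded on a ball of uniform radius around $p$. Since $G-e$ is orthogonal to $e$,
\[
\log|f|^2=\log|\langle f,e\rangle|^2+\log(1+|G-e|^2).
\]
As $G(p)=e$, the Hessian bound says that $|dG_p(v)|\ge\frac12|v|$ for all $v$. Cauchy's estimates also give a uniform $\eta\in(0,r/2)$ with $\|dG_z-dG_p\|\le\frac14$ for $|z-p|<\eta$. So $G$ is injective on this ball. If $\psi(z)=\psi(z')$, then $f(z)$ and $f(z')$ are proportional, and $G(z)=G(z')$. Hence $\psi$ is injective on the same ball.

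\smallskip
\textbf{Step 2.} The image $\psi(\B_r)$ lies within a fixed distance of $x$, and by Step 1 its volume is bounded below uniformly. By \cite{CGT}, the injectivity radius of $X$ is positive.

Suppose that $\psi(z)=\psi(z')$ for distinct $z,z'\in\B_t$, where $t<r/10$. By \eqref{eq:chart}, any path from $z$ that leaves $\B_{r/2}$ is longer, for $\psi^*\omega$, than the segment $[z,z']$. So $z$ and $z'$ are joined by a geodesic of length at most $Ct$. Its image is a nonconstant geodesic loop in $X$, which is impossible once $Ct$ is smaller than the injectivity radius. Thus all the maps $\psi$ are injective on one fixed ball $\B_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Theorem~\ref{thm:main} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is clear. Assume (i). Then $\phi_k-\phi_\infty$ is bounded for all large $k$. For such $k$ we have $e^{k\phi_{k+1}}=d_k^{-1}\sum_j|s_j|^2$, where $(s_j)$ is an orthonormal basis for the norm defined by $(k\phi_k,\mu_{\phi_k})$. Proposition~\ref{prop:nec} applies as soon as $\sup_X|\phi_{k+1}-\phi_\infty|\le\varepsilon$, and (iii) follows.
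\end{proof}

\begin{thebibliography}{AMM21}

\bibitem[Aub78]{Aub} T.~Aubin, \emph{\'Equations du type Monge--Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. \textbf{102} (1978), 63--95.

\bibitem[AMM21]{AMM} H.~Auvray, X.~Ma and G.~Marinescu, \emph{Bergman kernels on punctured Riemann surfaces}, Math. Ann. \textbf{379} (2021), 951--1002.

\bibitem[BBS08]{BBS} R.~Berman, B.~Berndtsson and J.~Sj\"ostrand, \emph{A direct approach to Bergman kernel asymptotics for positive line bundles}, Ark. Mat. \textbf{46} (2008), 197--217.

\bibitem[Ber03]{Be03} B.~Berndtsson, \emph{Bergman kernels related to Hermitian line bundles over compact complex manifolds}, Contemp. Math. \textbf{332} (2003), 1--17.

\bibitem[Ber09]{Be09} B.~Berndtsson, \emph{Remarks on a theorem by H.~Tsuji}, 2009; cited from the account in \cite{DT}.

\bibitem[Cha15]{Ch} L.~Charles, \emph{A note on the Bergman kernel}, C. R. Math. Acad. Sci. Paris \textbf{353} (2015), 121--125.

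\bibitem[CGT82]{CGT} J.~Cheeger, M.~Gromov and M.~Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. \textbf{17} (1982), 15--53.

\bibitem[CY80]{CY} S.-Y.~Cheng and S.-T.~Yau, \emph{On the existence of a complete K\"ahler metric on non-compact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. \textbf{33} (1980), 507--544.

\bibitem[Dal15]{Dal} G.~M.~Dall'Ara, \emph{Pointwise estimates of weighted Bergman kernels in several complex variables}, arXiv:1502.00865.

\bibitem[DT24]{DT} Q.-T.~Dang and T.~D.~T\^o, \emph{An iterative construction of complete K\"ahler--Einstein metrics}, arXiv:2410.12599.

\bibitem[Del98]{Del} H.~Delin, \emph{Pointwise estimates for the weighted Bergman projection kernel in $\C^n$, using a weighted $L^2$ estimate for the $\dbar$ equation}, Ann. Inst. Fourier \textbf{48} (1998), 967--997.

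\bibitem[Dem82]{Dem} J.-P.~Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\dbar$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982), 457--511.

\bibitem[H\"or65]{Hor} L.~H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\dbar$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem[Ker72]{Ker} N.~Kerzman, \emph{The Bergman kernel function. Differentiability at the boundary}, Math. Ann. \textbf{195} (1972), 149--158.

\bibitem[Lu00]{Lu} Z.~Lu, \emph{On the lower order terms of the asymptotic expansion of Tian--Yau--Zelditch}, Amer. J. Math. \textbf{122} (2000), 235--273.

\bibitem[MM07]{MM} X.~Ma and G.~Marinescu, \emph{Holomorphic Morse inequalities and Bergman kernels}, Progr. Math. 254, Birkh\"auser, 2007.

\bibitem[SW10]{SW} J.~Song and B.~Weinkove, \emph{Constructions of K\"ahler--Einstein metrics with negative scalar curvature}, Math. Ann. \textbf{347} (2010), 59--79.

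\bibitem[Tia90]{Tian} G.~Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. \textbf{32} (1990), 99--130.

\bibitem[Tsu10]{Ts10} H.~Tsuji, \emph{Dynamical construction of K\"ahler--Einstein metrics}, Nagoya Math. J. \textbf{199} (2010), 107--122.

\bibitem[Tsu13]{Ts13} H.~Tsuji, \emph{Dynamical construction of K\"ahler--Einstein metrics on bounded pseudoconvex domains}, arXiv:1311.4038.

\bibitem[WY20]{WY} D.~Wu and S.-T.~Yau, \emph{Invariant metrics on negatively pinched complete K\"ahler manifolds}, J. Amer. Math. Soc. \textbf{33} (2020), 103--133.

\bibitem[Yau78]{Yau} S.-T.~Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation. I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\bibitem[Yoo24]{Yoo} S.~Yoo, \emph{Invariant weighted Bergman metrics on domains}, arXiv:2406.19588.

\end{thebibliography}

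\end{document}
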